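\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{\epsilon}
\newcommand{\av}[1]{[\![#1]\!]}

\begin{document}

\title{Convex neighborhoods beyond Lipschitz connections and sprays:\\
the exact condition and the critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Minguzzi proved that the exponential map of a Lipschitz spray is strongly differentiable on the zero section and is a Lipeomorphism near it, and that convex normal neighborhoods exist. We characterize the locally bounded connections, and more generally the sprays that are Lipschitz in the velocities, for which these conclusions hold. The condition is that the spray be Lipschitz in the position \emph{after integration along geodesics}. For a connection this means that the curvatures of its mollifications have bounded integrals along geodesics. We then determine how rough a metric can be if the conclusions hold. In every dimension and signature its curvature must belong to $W^{-1/2,2}_{loc}$, and the exponent $-1/2$ is optimal. For metrics built from a Gaussian field with $1+\alpha$ derivatives, the conclusions hold almost surely if $\alpha>1/2$, and almost surely fail at every point if $\alpha\le 1/2$.
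\end{abstract}

\tableofcontents

\section{Introduction and results}

Throughout, $M$ is a paracompact $C^2$ manifold of dimension $n\ge2$. A spray is a second order equation, written in each chart as
\begin{equation}\label{ode}
\gamma''=H(\gamma,\gamma'),
\end{equation}
with $H(x,sv)=s^2H(x,v)$ for $s\ge0$. We call the spray \emph{bounded} if $H$ is Borel and, for $x$ in any compact subset of the chart, there is $\beta\ge1$ such that
\begin{equation}\label{vert}
|H(x,v)-H(x,w)|\le\beta\max(|v|,|w|)\,|v-w| .
\end{equation}
No continuity in $x$ is required. This class contains the Lipschitz sprays and all locally bounded torsionless connections, $H(x,v)=-\Gamma_x(v,v)$. In particular it contains the Levi-Civita connection of every locally Lipschitz metric, of any signature.

\begin{definition}
A \emph{geodesic flow} of a bounded spray is a continuous local flow $\varphi$ on $TM$ whose orbits are velocity curves, $\varphi_t(v)=\gamma_v'(t)$, such that $\gamma_{sv}(t)=\gamma_v(st)$ for $s\ge0$, and such that for almost every $v$ the velocity $\gamma_v'$ is locally absolutely continuous and (\ref{ode}) holds at almost every time. The curves $\gamma_v$ are its \emph{geodesics}. Its exponential map is $\exp v=(x,\exp_xv)=(x,\gamma_v(1))$ for $v\in T_xM$.
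\end{definition}

By continuity of $\varphi$, all its geodesics are $C^{1,1}$ with $|\gamma''|\le\beta|\gamma'|^2$, and they are all classical solutions when $H$ is continuous. If $H$ is continuous and the initial value problem has unique solutions, these solutions form a geodesic flow.

We follow the terminology of \cite{M}. A \emph{Lipeomorphism} is a homeomorphism that is locally Lipschitz together with its inverse. A map $f$ has \emph{strong differential} $L$ at $z$ if the Lipschitz constant of $f-L$ on a ball about $z$ tends to zero with the radius. By Leach's theorem \cite{Le}, if $L$ is invertible then $f$ is a Lipeomorphism between neighborhoods of $z$ and $f(z)$. An open set $C$ is \emph{convex normal} if, for each $x\in C$, $\exp_x$ is a Lipeomorphism from a star-shaped open set onto $C$. It is \emph{strictly} so if, moreover, distinct points of $\bar C$ are joined by exactly one geodesic in $\bar C$, and the interior of this geodesic lies in $C$. It is \emph{reversible} if the same holds for the reverse spray $H(x,-v)$.

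\subsection{The exponential map for bounded sprays}

The existence of convex neighborhoods goes back to Whitehead \cite{W}. Minguzzi \cite[Theorems 3 and 4]{M} proved that for a Lipschitz spray $\exp$ is strongly differentiable on the zero section, that it is a Lipeomorphism near it, and that small coordinate balls are reversible strictly convex normal. For $C^{1,1}$ metrics, Kunzinger, Steinbauer and Stojkovi\'c \cite{KSS} independently obtained convex neighborhoods and the bi-Lipschitz property of $\exp_x$ by regularization. The examples of Hartman and Wintner \cite{HW} show that no H\"older condition can replace the Lipschitz one.

Below Lipschitz regularity, the results we know of rest on pointwise control of the curvature. Hartman \cite{H} treated continuous connections with continuous exterior derivative. Riemannian manifolds with two-sided curvature bounds are covered by Nikolaev's theory \cite{BN,KL}. Lange \cite{La} showed that $C^{1,1}$ submanifolds of Euclidean space have a Lipschitz geodesic flow. Reintjes and Temple \cite{RT} obtained uniqueness of geodesics when the curvature is in $W^{1,p}$, $p>n$. All these conditions are sufficient ones. We give a condition that is also necessary, and we shall see that it allows the curvature to be a distribution of negative order.

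When working near $p\in M$ we fix a chart centered at $p$ and multiply $H$ by a cutoff in $x$ equal to one near $p$. Then $H$ is defined, and satisfies (\ref{vert}), on all of $\R^n\times\R^n$. We write $B(r)$ for the open ball of radius $r$ about the origin. For a function $f$ on a compact interval $I$ we put
\[
\av{f}=\sup_{a,b\in I}\Big|\int_a^bf\,\dd t\Big| .
\]

\begin{definition}
A $C^{1,1}$ curve $\gamma\colon I\to\R^n$ with $|\gamma'|\le2$ is a \emph{$(K,\eta)$-curve} of $H$ if
\begin{equation}\label{mean}
\av{\gamma''-H(\gamma+h,\gamma')}\le K|h|+\eta\qquad\text{for almost every constant }h\in\R^n .
\end{equation}
If $\eta=0$ it is a \emph{$K$-curve}. The spray is \emph{Lipschitz in the mean} at $p$ if there are $r,T,K>0$ such that every $(x,v)$ with $|x|<r$, $|v|\le1$ is the initial condition of some $K$-curve on $[-T,T]$.
\end{definition}

Only small $h$ matter, because the left-hand side of (\ref{mean}) is at most $4+4\beta|I|$. It suffices to consider $|v|=1$, because $\gamma(st)$, $0\le s\le1$, is a $K$-curve whenever $\gamma$ is. Letting $h\to0$ shows that $K$-curves satisfy $|\gamma''|\le\beta|\gamma'|^2$. For continuous $H$, a $K$-curve is simply a solution of (\ref{ode}) such that
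\[
\Big|\int_a^b\big[H(\gamma+h,\gamma')-H(\gamma,\gamma')\big]\dd t\Big|\le K|h|\qquad\text{for all }a,b,h .
\]
This is the Lipschitz condition with the absolute value moved outside the integral. It concerns one solution at a time and presupposes no uniqueness.

Fix a mollifier $\rho\ge0$ supported in $B(1)$. For a function $\theta$ on $\R^n$ let $\theta_\e=\e^{-n}\theta(\cdot/\e)$. We set $H_\e=\rho_\e*H$ and $\Gamma_\e=\rho_\e*\Gamma$, all convolutions being taken in $x$ only.

\begin{theorem}\label{A}
For a bounded spray and a point $p\in M$ the following are equivalent.
\begin{itemize}
\item[(a)] The spray is Lipschitz in the mean at $p$.
\item[(b)] Over some neighborhood of $p$ it has a locally Lipschitz geodesic flow.
\item[(c)] Over some neighborhood of $p$ it has a geodesic flow for which $\exp$ is strongly differentiable at $0_p$.
\item[(d)] Over some neighborhood of $p$ it has a geodesic flow for which $\exp$ is a Lipeomorphism from a neighborhood of $0_p$ onto a neighborhood of $(p,p)$.
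\end{itemize}
For a connection they are also equivalent to:
\begin{itemize}
\item[(e)] There are $r,K>0$ and $0<T\le1/(4\beta)$ such that, for all small $\e$, the curvature $R_\e$ of $\Gamma_\e$ satisfies
\[
\Big|\int_a^bR_\e(w,\sigma')\sigma'\,\dd t\Big|\le K|w|,\qquad w\in\R^n,\quad a,b\in[-T,T],
\]
along every geodesic $\sigma$ of $\Gamma_\e$ with $|\sigma(0)|<r$ and $|\sigma'(0)|\le1$.
\end{itemize}
\end{theorem}

In particular (a) and (e) do not depend on the chart. The rest of the local theory then follows, including Gauss' Lemma in the form of \cite[Theorem 5]{M}.

\begin{theorem}\label{B}
Let a bounded spray be Lipschitz in the mean at every point of $M$.
\begin{itemize}
\item[(i)] It has exactly one locally Lipschitz geodesic flow. If $H$ is continuous, every solution of (\ref{ode}) is a geodesic of this flow.
\item[(ii)] The map $\exp$ is strongly differentiable on the zero section. It is a Lipeomorphism from a star-shaped open neighborhood of the zero section onto an open neighborhood of the diagonal of $M\times M$.
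\item[(iii)] In any chart, every sufficiently small ball $C$ about a given point is reversible strictly convex normal, and $\exp$ is a Lipeomorphism from a star-shaped open subset of $TC$ onto $C\times C$.
\item[(iv)] If the spray comes from a locally Lipschitz metric $g$, then $D^2(x,y)=g_x(\exp_x^{-1}y,\exp_x^{-1}y)$ is $C^{1,1}$ on $C\times C$. With $\gamma\colon[0,1]\to C$ the geodesic from $x$ to $y$,
\[
\dd D^2=2g_y(\gamma'(1),\dd y)-2g_x(\gamma'(0),\dd x).
\]
\end{itemize}
\end{theorem}

Lipschitz sprays clearly satisfy (a), so Theorems 3 and 4 of \cite{M} are a special case. Pointwise curvature bounds imply (e), since $R_\e-\rho_\e*R$ is uniformly bounded. A different kind of example is $H=H_0+\dd\psi(v)\,v$, with $H_0$ a Lipschitz connection and $\psi$ an arbitrary Lipschitz function. Here (e) follows from Eq.\ (\ref{tidal}) below, because $\p_jH_\e(\sigma,\sigma')$ differs by a bounded term from the time derivative of $(\rho_\e*\p_j\psi)(\sigma)\,\sigma'$.

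\begin{remark}
Condition (\ref{vert}), which is automatic for connections, cannot be dropped for sprays. On $\R\times\mathbb C$ write $v=(v^0,w)$, and let $H=(0,i\vartheta w)$ with $\vartheta=|v|\log(|w|/|v|)$, and $H=0$ for $w=0$. This spray is continuous and independent of $x$, so (a) holds. Its solutions have velocity $(v^0,e^{it\vartheta}w)$, and $|w||\nabla\vartheta|\le3|v|$, so (b) holds. But $\exp_x(v^0,w)=\exp_x(v^0,0)$ whenever $|w|=|v|e^{-2\pi/|v|}$. Hence $\exp_x$ is injective on no neighborhood of the origin.
\end{remark}

\subsection{The critical regularity for metrics}

Let $g$ be a locally Lipschitz metric of any signature. In a chart its curvature is the distribution $R_{abcd}=\mathcal R(g)_{abcd}+(\text{a locally bounded function})$, where
\[
\mathcal R(g)_{abcd}=\tfrac12(\p_b\p_cg_{ad}+\p_a\p_dg_{bc}-\p_a\p_cg_{bd}-\p_b\p_dg_{ac}).
\]
A priori it lies only in the Sobolev space $W^{-1,2}_{loc}$. A well-behaved exponential map forces half a derivative more.

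\begin{theorem}\label{C}
If the spray of a locally Lipschitz metric satisfies the conditions of Theorem \ref{A} at $p$, then in any chart $R_{abcd}\in W^{-1/2,2}_{loc}$ on a neighborhood of $p$.
\end{theorem}

For example, if $g$ is conformal to the Euclidean metric, taking traces gives $g\in W^{3/2,2}_{loc}$ near $p$. The endpoint exponent has a concrete meaning. A $\delta$-layer on a hyperplane belongs to $W^{s,2}_{loc}$ exactly for $s<-1/2$, so the conditions fail wherever the curvature is such a layer plus a bounded term, as it is for thin shells and impulsive waves.

The proof uses the ellipticity of the normal operator of the X-ray transform. This is a classical tool, whose finite-regularity versions require several derivatives of the metric; see Kirkkopelto, Manu and Salo \cite{KMS}. We compare with the Euclidean normal operator instead, and handle the rough Jacobian by the $T(1)$ theorem of David and Journ\'e \cite{DJ}.

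To see that the exponent is optimal we use random metrics. Let $\xi_m,\xi_m'$, $m\in\mathbb Z^n\setminus\{0\}$, be independent standard Gaussian vectors in $\R^N$, and set
\[
u=\sum_{k\ge1}u_k,\qquad u_k(x)=\sum_{2^{k-1}\le|m|<2^k}a_m\big(\xi_m\cos m\cdot x+\xi'_m\sin m\cdot x\big).
\]
We assume that on the $k$-th block $a_m$ is comparable to $b_k2^{-k(n+3)/2}$, uniformly in $k$, where $0<b_k\le C2^{k(1/2-\alpha_0)}$ for some $\alpha_0>0$. Then $u$ is almost surely $C^1$ on the torus $\mathbb T^n=\R^n/2\pi\mathbb Z^n$. Let $G(x,z)$ be a $C^{1,1}_{loc}$ map from $\mathbb T^n\times\R^N$ to the non-degenerate symmetric matrices, and put
\[
g(x)=G(x,u(x)).
\]
An example is $g=e^{2u}g_0$ with $N=1$ and $g_0$ any $C^{1,1}$ metric.

\begin{theorem}\label{D}
\begin{itemize}
\item[(i)] If $\sum_k\sqrt k\,b_k<\infty$, then almost surely the spray of $g$ is Lipschitz in the mean at every point.
\item[(ii)] Suppose that $\p_zG$ vanishes nowhere. If $s<0$ and $\sum_k2^{k(2s+1)}b_k^2=\infty$, then almost surely there is no nonempty open set on which the curvature of $g$ is in $W^{s,2}_{loc}$.
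\end{itemize}
\end{theorem}

The choices $b_k=k^{-2}$ and $b_k=2^{k(1/2-\alpha)}$, combined with Theorem \ref{C}, give the two parts of the next statement.

\begin{corollary}
\begin{itemize}
\item[(i)] In every dimension and signature there are $C^1$ metrics that satisfy all the conclusions of Theorem \ref{B}, and whose curvature is not in $W^{s,2}_{loc}$ for any $s>-1/2$ on any nonempty open set.
\item[(ii)] Let $\p_zG$ vanish nowhere and let $a_m=|m|^{-n/2-1-\alpha}$ with $0<\alpha<1$, so that $g\in C^{1,\alpha'}$ for all $\alpha'<\alpha$. If $\alpha>1/2$, the conclusions of Theorem \ref{B} hold almost surely. If $\alpha\le1/2$, then almost surely the conditions of Theorem \ref{A} fail at every point.
\end{itemize}
\end{corollary}

The closest result to Theorem \ref{D} is due to Colombo, Hess-Childs and Rowan \cite{CHR}. They found the threshold $1/2$ for first order equations with a random H\"older velocity field, with Lipschitz flows above the threshold away from the zeros of the field. As in their work, the gain comes from cancellation along trajectories. The idea of measuring the regularity of a field through its integrals along translates of a curve comes from regularization by noise, see Davie \cite{D} and Catellier and Gubinelli \cite{CG}. Champagnat and Jabin \cite{CJ} used oscillations of a force along trajectories to construct flows defined almost everywhere.

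Our necessity statements concern the full map $\exp$ and its Lipschitz regularity. We make no claim about a single pointed map $\exp_x$, or about $\exp$ being merely a homeomorphism, when the conditions of Theorem \ref{A} fail.

\subsection{Some technical preliminary results}

\begin{lemma}\label{parts}
(i) If $f$ is bounded and measurable on $I$ and $c$ is Lipschitz, then $\av{cf}\le(\sup|c|+\int_I|c'|)\av f$.

(ii) Let $F(t,h)$ be bounded and measurable, with $\p_hF$ continuous. Suppose that $\av{F(\cdot,h)}\le m$ and $\av{\p_hF(\cdot,h)}\le m/\e$ for $|h|\le\e$. If $\delta$ is a $C^1$ curve with $|\delta|\le\e$ and $\int_I|\delta'|\le\e$, then $\av{F(t,\delta(t))}\le2m$.
\end{lemma}

\begin{proof}
Part (i) is integration by parts. For (ii) let $\Phi(t,h)=\int_a^tF(s,h)\dd s$. Then
\[
\int_a^bF(t,\delta(t))\dd t=\Phi(b,\delta(b))-\int_a^b\p_h\Phi(t,\delta(t))\,\delta'(t)\dd t .\qedhere
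\]
\end{proof}

\begin{lemma}\label{closed}
Let $H^{(j)}$ and $H$ satisfy (\ref{vert}) with the same $\beta$, and let $H^{(j)}(\cdot,v)\to H(\cdot,v)$ in $L^1_{loc}$ for each $v$. Let $\gamma_j$ be $(K,\eta_j)$-curves of $H^{(j)}$ on $I$, with $\gamma_j''$ uniformly bounded, $\eta_j\to0$ and $\gamma_j\to\gamma$ in $C^1$. Then $\gamma$ is a $K$-curve of $H$.
\end{lemma}

\begin{proof}
Let $\psi\ge0$ be a test function. By (\ref{vert}) and the continuity of translations, $\int\psi(h)H^{(j)}(\gamma_j(t)+h,\gamma_j'(t))\dd h$ converges boundedly to the corresponding expression for $H$ and $\gamma$. Hence
\[
\Big|\int\psi(h)\int_a^b\big[\gamma''-H(\gamma+h,\gamma')\big]\dd t\,\dd h\Big|\le K\int\psi(h)|h|\,\dd h .
\]
Lebesgue's differentiation theorem gives the required bound for almost every $h$ and all $a,b$ in a countable dense set, hence for all $a,b$.
\end{proof}

We use the $T(1)$ theorem \cite{DJ} in the following special case.
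\begin{quote}
Let $\mathcal K\in C_c^\infty(\R^2)$ satisfy $|\mathcal K|\le A|t-s|^{-1}$, $|\nabla\mathcal K|\le A|t-s|^{-2}$ and $\int\mathcal K\,\dd t=\int\mathcal K\,\dd s=0$. Suppose that $|\iint\mathcal K\,\phi_1(t)\phi_2(s)\dd t\,\dd s|\le A|I|$ whenever $\phi_1,\phi_2$ are smooth, supported in an interval $I$, and satisfy $|\phi_i|\le1$, $|\phi_i'|\le1/|I|$. Then the operator with kernel $\mathcal K$ has norm at most $CA$ on $L^2(\R)$, with $C$ absolute.
\end{quote}

\section{Proofs I: Averaging along geodesics}

\subsection{Lipschitz dependence on initial conditions}

For $C^1$ curves on an interval $I\ni0$ put $d(\sigma,\gamma)=|\sigma(0)-\gamma(0)|+\int_I|\sigma'-\gamma'|$. The first lemma says that, after smoothing at scale $\e$, the constant shift in (\ref{mean}) may be replaced by a variable shift of size $\e$.

\begin{lemma}\label{key}
Let $\theta$ be a Schwartz function and $c=\int\theta$. Let $\gamma$ be a $(K,\eta)$-curve, and let $\sigma$ be a $C^1$ curve with $|\sigma'|\le2$ and $d(\sigma,\gamma)\le\e$. Then
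\[
\av{(\theta_\e*H)(\sigma,\sigma')-c\gamma''}\le C(\e+\eta),\qquad C=C(\theta,\beta,K).
\]
\end{lemma}

\begin{proof}
Put
\[
F(t,h)=(\theta_\e*H)(\gamma+h,\gamma')-c\gamma''=\int\theta_\e(y)\big[H(\gamma+h-y,\gamma')-\gamma''\big]\dd y .
\]
Since $\int\nabla\theta=0$, the derivative $\p_hF$ is the same integral with $\nabla\theta_\e$ in place of $\theta_\e$. By (\ref{mean}), the hypotheses of Lemma \ref{parts}(ii) hold with $m=C(\e+\eta)$. Apply it with $\delta=\sigma-\gamma$. By (\ref{vert}), replacing $\gamma'$ by $\sigma'$ in the second argument of $H$ costs at most $2\beta\Vert\theta\Vert_{L^1}\e$.
\end{proof}

Let $C_0\ge1$ be the constant of this lemma for $\theta=\rho$, and put $T_0=\min\{1/(4C_0),1/(8\beta)\}$ and $L=4C_0$. These numbers depend only on $n,\beta,K$.

\begin{lemma}\label{compare}
Let $\gamma_1,\gamma_2$ be $(K,\eta)$-curves on $I\ni0$ with $|I|\le T_0$, and let $\delta=\gamma_2-\gamma_1$. Then
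\[
\sup_I|\delta'-\delta'(0)|\le L\big(|\delta(0)|+|I|\,|\delta'(0)|+\eta\big).
\]
\end{lemma}

\begin{proof}
We may assume that $\e:=d(\gamma_1,\gamma_2)>0$. Lemma \ref{key} with $\sigma=\gamma_2$ gives $\av{H_\e(\gamma_2,\gamma_2')-\gamma_i''}\le C_0(\e+\eta)$ for both $i=1$ and $i=2$. Thus $\av{\delta''}\le2C_0(\e+\eta)$. Now use $\e\le|\delta(0)|+|I||\delta'(0)|+|I|\av{\delta''}$ and $2C_0|I|\le1/2$.
\end{proof}

\begin{lemma}\label{shadow}
Let $\gamma$ be a $K$-curve on $[-T,T]$ with $2T\le T_0$ and $|\gamma'(0)|\le1$. Then the geodesic $\sigma$ of the Lipschitz spray $H_\e$ with the same initial condition satisfies $d(\sigma,\gamma)\le\e$.
\end{lemma}

\begin{proof}
Since $|\sigma''|\le\beta|\sigma'|^2$, the curve $\sigma$ exists on $[-T,T]$ with $|\sigma'|\le2$. On any interval $[-\tau,\tau]$ on which $d(\sigma,\gamma)\le\e$, Lemma \ref{key} gives $|\sigma'-\gamma'|\le C_0\e$, and hence $d(\sigma,\gamma)\le\e/4$. The claim follows by continuity in $\tau$.
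\end{proof}

\subsection{Necessity of the mean Lipschitz condition}

\begin{lemma}\label{nec}
Let $\varphi$ be a geodesic flow over a neighborhood of the origin. Suppose that, for $0\le t\le T_1$, $\varphi_t$ is defined and $L_1$-Lipschitz on $B(r_1)\times B(3/2)$. Then the spray is Lipschitz in the mean at the origin, and the geodesics of $\varphi$ are the required $K$-curves. The constants $r,T,K$ depend only on $\beta,r_1,T_1,L_1$.
\end{lemma}

\begin{proof}
Decrease $T_1$ so that $2L_1T_1\le1$, $16T_1\le r_1$ and $8\beta T_1\le1$. The geodesics under consideration then have speed at most $2$. Fix $v\in B(3/2)$ such that $X_t(x):=\gamma_{(x,v)}(t)$ solves (\ref{ode}) for almost every $x\in B(r_1)$. By Fubini's theorem almost every $v$ has this property.

The map $X_t-\mathrm{id}$ is $\frac12$-Lipschitz and bounded by $r_1/8$. So $X_t$ is bi-Lipschitz, and its image contains $B(3r_1/4)$ by the contraction principle. The field $V(t,\cdot)=(\p_tX_t)\circ X_t^{-1}$ is Lipschitz on $[0,T_1]\times B(3r_1/4)$, with constant $2L_1$ in the space variable. As $(t,x)\mapsto(t,X_t(x))$ is bi-Lipschitz, the chain rule gives
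\begin{equation}\label{field}
\p_tV+(V\cdot\nabla)V=H(y,V)\qquad\text{for almost every }(t,y).
\end{equation}

Now take \emph{any} $x\in B(r_1/2)$ and let $\gamma(t)=X_t(x)$. For almost every $h\in B(r_1/8)$, the field $V$ is differentiable and (\ref{field}) holds at $(t,\gamma(t)+h)$ for almost every $t$. For such $h$, the function $V_h(t)=V(t,\gamma(t)+h)$ satisfies $|V_h-\gamma'|\le2L_1|h|$ and
\[
V_h'=H(\gamma+h,V_h)+((\gamma'-V_h)\cdot\nabla)V .
\]
Therefore $|V_h'-H(\gamma+h,\gamma')|\le(4\beta L_1+4L_1^2)|h|$, while $\av{V_h'-\gamma''}\le4L_1|h|$. This proves (\ref{mean}) with $\eta=0$ on $[0,T_1]$ for small $h$, and so for all $h$ after increasing $K$.

By Lemma \ref{closed} the same holds for every $v\in B(3/2)$. Finally, if $|x|<r_1/4$ and $|v|\le1$, the bound $|\gamma''|\le\beta|\gamma'|^2$ shows that $\varphi_{-T_1/2}(x,v)$ is defined and lies in $B(r_1/2)\times B(3/2)$. Hence $\gamma_{(x,v)}$ is a $K$-curve on $[-T_1/2,T_1/2]$.
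\end{proof}

\subsection{The characterization (Theorem \ref{A})}\label{char}

When (a) holds we take $2T\le T_0$, and $r$ so small that the cutoff equals one on $B(r)$.

\smallskip\noindent\emph{(a)$\Rightarrow$(b).} Call a curve \emph{admissible} if near each parameter value it becomes, after a positive linear rescaling of the parameter, a $K'$-curve for some $K'$. By Lemma \ref{compare}, the set of times at which two admissible curves have the same position and velocity is open, and it is clearly closed. So each vector over $B(r)$ determines exactly one maximal admissible curve in $B(r)$. These curves define a homogeneous local flow $\varphi$. By (a), Lemma \ref{compare} and rescaling, $\varphi$ is defined and Lipschitz near each point of $\{0\}\times TB(r)$. By the flow property its domain is open and it is locally Lipschitz.

It remains to check (\ref{ode}). Lemma \ref{key} with $\sigma=\gamma$ gives $\av{\gamma''-H_\e(\gamma,\gamma')}\to0$ on compact pieces of every orbit. We have $H_\e\to H$ outside a null subset of $\R^{2n}$, and the Lipeomorphisms $\varphi_t$ preserve null sets. Hence almost every orbit avoids that subset at almost every time. For such an orbit, dominated convergence gives (\ref{ode}).

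\smallskip\noindent\emph{(a)$\Rightarrow$(c).} Let $x,y\in B(r/2)$ and $|v|,|w|\le s\le\min(T,r/4)$. Apply Lemma \ref{compare} on $[0,s]$ to the $K$-curves with initial conditions $(x,v/s)$ and $(y,w/s)$, and integrate. We obtain
\begin{equation}\label{rate}
|\exp_xv-\exp_yw-(x-y)-(v-w)|\le Ls\,(|x-y|+|v-w|),
\end{equation}
which gives strong differentiability as $s\to0$.

\smallskip\noindent\emph{(c)$\Rightarrow$(d).} Since $\exp_xv=x+v+O(|v|^2)$, the differential at $0_p$ is $(x,v)\mapsto(x,x+v)$. It is invertible, so Leach's theorem applies.

\smallskip\noindent\emph{(b)$\Rightarrow$(a) and (d)$\Rightarrow$(a).} The first implication is Lemma \ref{nec}. Under (d), for $(x,v)$ near $0_p$ and $0\le t\le1$, the vector $\varphi_t(x,v)$ stays near $0_p$, and
\[
\varphi_t(x,v)=\exp^{-1}\big(\exp_x(tv),\,\exp_x((1+t)v)\big).
\]
These maps are therefore uniformly Lipschitz near $0_p$. By homogeneity the hypothesis of Lemma \ref{nec} holds.

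\smallskip\noindent\emph{(a)$\Leftrightarrow$(e).} Along a geodesic $\sigma$ of $\Gamma_\e$ with $|\sigma'|\le2$, the coordinate formula for the curvature reads
\begin{equation}\label{tidal}
R_\e(w,\sigma')\sigma'=-(\p_xH_\e)(\sigma,\sigma')\,w-\frac{\dd}{\dd t}\Gamma_\e(w,\sigma')+O(\beta^2|w|).
\end{equation}
Hence (e) is equivalent to the bound, uniform in $\e$ and $\sigma$,
\begin{equation}\label{prim}
\av{\p_xH_\e(\sigma,\sigma')}\le C .
\end{equation}
Under (a) this follows from Lemma \ref{shadow} and from Lemma \ref{key} with $\theta=\p_j\rho$, because $\theta_\e*H=\e\,\p_jH_\e$.

Conversely, assume (\ref{prim}). The linearized equation along $\sigma$ is $J''=\p_xH_\e\,J+\p_vH_\e\,J'$. Put $P(t)=\int_0^t\p_xH_\e(\sigma,\sigma')$ and $Z=J'-PJ$. Then
\begin{equation}\label{jac}
J'=PJ+Z,\qquad Z'=(\p_vH_\e-P)(PJ+Z).
\end{equation}
The coefficients are bounded independently of $\e$, so the flows of $H_\e$ are uniformly Lipschitz on $B(r)\times B(1)$ for $|t|\le T$. After rescaling the velocities, Lemma \ref{nec} shows that the sprays $H_\e$ satisfy (a) with constants independent of $\e$. The Arzel\`a--Ascoli theorem and Lemma \ref{closed} give (a) for $H$. \qed

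\subsection{Convex neighborhoods and Gauss' Lemma (Theorem \ref{B})}

\noindent(i) By Lemma \ref{nec}, the geodesics of any locally Lipschitz geodesic flow are admissible in every chart. So such a flow is unique, and the local flows of Theorem \ref{A} glue together.

For continuous $H$ we use van Kampen's classical argument. Let $z(t)$ be the velocity curve of a solution. The curves $\tau\mapsto z(t+\tau)$ and $\tau\mapsto\varphi_\tau(z(t))$ are tangent at $\tau=0$. Therefore, for small $t$,
\[
|\varphi_{-t-\tau}(z(t+\tau))-\varphi_{-t}(z(t))|\le C|z(t+\tau)-\varphi_\tau(z(t))|=o(\tau).
\]
Thus $\varphi_{-t}(z(t))$ is constant. So $z$ is locally, and hence globally, an orbit.

\smallskip\noindent(ii) Fix a continuous Riemannian metric on $M$. By (c), (d) and paracompactness there is a continuous function $s>0$ on $M$ such that, on $\{v\in T_xM:\ x\in M,\ |v|<s(x)\}$, the map $\exp$ is a local Lipeomorphism and is injective on each fiber. Its first component is the base point, so it is injective on the whole set.

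\smallskip\noindent(iii) In (\ref{rate}) fix $s$ with $Ls\le1/2$. Let $C=B(\delta)$ with $4\delta<s$ and $9\beta\delta<1$. The remainder $E(x,v)=\exp_xv-x-v$ is $\frac12$-Lipschitz in each variable for $|v|\le s$, and $E(x,0)=0$. By the contraction principle, for $x,y\in\bar C$ the equation $v=y-x-E(x,v)$ has exactly one solution with $|v|\le s$. It depends on $(x,y)$ in a Lipschitz way, and $|v|\le4\delta$.

The corresponding geodesic has speed at most $2|v|$, so it stays in $\bar B(9\delta)$. If $x\ne y$, then, as in \cite{W,M},
\[
(|\gamma|^2)''\ge2|\gamma'|^2(1-9\beta\delta)>0\qquad\text{almost everywhere.}
\]
Hence the interior of the geodesic lies in $C$. No other geodesic $[0,1]\to\bar C$ joins $x$ to $y$. Indeed, its initial velocity $w$ would have $|w|>s$, so it would pass through $\exp_x(sw/|w|)$, which is at distance at least $s/2>2\delta$ from $x$.

Thus $\exp$ is a Lipeomorphism from the open star-shaped set $\{v:\gamma_v([0,1])\subset C\}$ onto $C\times C$, and $C$ is strictly convex normal. Reversing the parameter of a $K$-curve gives a $K$-curve of the reverse spray, so the same argument applies to that spray.

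\smallskip\noindent(iv) Write $\varphi_t(z)=(X,Y)$, and put $\Pi=g_X(Y,\cdot)$ and $\ell=\frac12g_X(Y,Y)$. All these are locally Lipschitz in $(t,z)$. Since $\varphi_t$ preserves null sets, $g$ is differentiable at $X(t,z)$ for almost every $(t,z)$. So the chain rule and the geodesic equation give, almost everywhere, $\p_t\ell=0$ and $\p_t\Pi_j=\frac12\p_jg(Y,Y)$. With $\dd$ the differential in $z$, it follows that
\[
\p_t(\Pi_j\,\dd X^j)=\tfrac12\p_jg(Y,Y)\,\dd X^j+\Pi_j\,\dd Y^j=\dd\ell .
\]
Here we used $\dd X(t)=\dd X(0)+\int_0^t\dd Y$ for the weak differentials. Integrate over $t\in[0,1]$ and use $D^2\circ\exp=2\ell$. This gives the stated formula almost everywhere. Both $D^2$ and the right-hand side of the formula are Lipschitz, so $D^2$ is $C^{1,1}$ and the formula holds everywhere. \qed

\section{Proofs II: Pseudo-Riemannian metrics}

\subsection{Half a derivative of curvature (Theorem \ref{C})}

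Take $r,T$ as in Sect.\ \ref{char}. Let $k=\zeta g$, where $\zeta\in C_c^\infty(B(r/4))$ equals one near the origin, and let $k_\e=\rho_\e*k$ with $\e<r/4$. Writing $\p_v=v^i\p_i$ for the directional derivative in $x$, define
\[
F(x,v)=f_{ab}(x)v^av^b:=\sum_j\big[\p_j^2k_\e(v,v)+\p_v^2k_\e(e_j,e_j)-2\p_j\p_vk_\e(v,e_j)\big].
\]
The symmetric matrix $f$ is smooth and supported in $B(r/2)$. No constant below depends on $\e$.

\smallskip\noindent\emph{Step 1: the symbol.} The Fourier transform in $x$ is
\[
\hat F(\xi,v)=-\sum_j\hat k_\e(w_j,w_j),\qquad w_j=\xi_jv-(\xi\cdot v)e_j\in\xi^\perp .
\]
For $v\perp\xi$ this equals $-|\xi|^2\hat k_\e(v,v)$. Similarly, the Fourier transform of $\mathcal R(k_\e)_{abcd}$ is $\frac12\hat k_\e(\xi_ae_b-\xi_be_a,\,\xi_ce_d-\xi_de_c)$, and both arguments lie in $\xi^\perp$. Hence
\begin{equation}\label{symbol}
|\widehat{\mathcal R(k_\e)}(\xi)|+|\hat f(\xi)|\le C\sup\{|\hat F(\xi,v)|:\ v\perp\xi,\ |v|=1\}.
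\end{equation}
It is therefore enough to bound $\Vert f\Vert:=\Vert f\Vert_{W^{-1/2,2}}$ uniformly, and then let $\e\to0$.

\smallskip\noindent\emph{Step 2: integrals along geodesics.} For $z\in\Omega:=B(r)\times B(1)$, let $\sigma_z$ be the geodesic of the smooth spray $H_\e$ on $[-T,T]$ with initial condition $z$. Put $F_z=F(\sigma_z,\sigma_z')$. We claim that
\begin{equation}\label{line}
\av{F_z}\le C .
\end{equation}
The Christoffel formula gives $\p_jg(v,v)=2g(H,e_j)+2\p_vg(v,e_j)$. The same identity holds for $k$, up to a term that is Lipschitz in $x$. Convolve it with $\p_j\rho_\e$. Since $k$ is Lipschitz and $H$ is bounded for $|v|\le2$, taking $k$ out of the convolution changes the result by $O(1)$. Thus
\[
F=\sum_j\big[2k(\p_jH_\e,e_j)+\p_v^2k_\e(e_j,e_j)\big]+O(1).
\]
The first term is controlled by (\ref{prim}) and Lemma \ref{parts}(i). Along $\sigma_z$ the second term is, up to $O(1)$, the time derivative of the bounded function $\p_{\sigma_z'}k_\e(e_j,e_j)$. This proves (\ref{line}).

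We also record that, by (\ref{jac}), the Jacobi fields along $\sigma_z$ satisfy
\begin{equation}\label{jacb}
|J'(t)-J'(0)|\le C(|J(0)|+|t||J'(0)|).
\end{equation}

\smallskip\noindent\emph{Step 3: a quadratic form.} Let $\kappa>0$ be small; it will be fixed at the end. Only the constants written $C_\kappa$ depend on it. For $0<|\tau|<\kappa$ and $(x,v)\in\Omega$ put
\[
y=\sigma_{(x,v)}(\tau),\qquad \bar v=\sigma'_{(x,v)}(\tau),\qquad u=(y-x)/\tau .
\]
Then $|v-u|+|\bar v-u|\le C|\tau|$, and $\p u/\p v=\mathrm{Id}+O(\tau)$ by (\ref{jacb}). So $v\mapsto u$ is a diffeomorphism of $B(1)$ onto its image, and every $u\in\bar B(1/2)$ has a preimage in $B(3/4)$.

Choose $\omega\in C_c^\infty(B(1/2))$ with $\omega\ge0$ and $\omega=1$ on $B(1/4)$. Choose an even $\psi\in C_c^\infty(-1,1)$ with $\hat\psi\ge0$ and $\hat\psi(0)>0$. Regarding $v,\bar v,y$ as functions of $(x,u,\tau)$, define
\begin{align*}
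Q&=\iiint\psi(\tau/\kappa)\,\omega(u)\,F(x,v)\,F(y,\bar v)\,\dd u\,\dd x\,\dd\tau,\\
Q_0&=\iiint\psi(\tau/\kappa)\,\omega(u)\,F(x,u)\,F(x+\tau u,u)\,\dd u\,\dd x\,\dd\tau .
\end{align*}
We shall prove that, for some $c>0$,
\begin{equation}\label{three}
Q_0\ge c\Vert f\Vert^2-C_\kappa,\qquad |Q-Q_0|\le C\kappa\Vert f\Vert^2,\qquad |Q|\le C_\kappa .
\end{equation}
Since $\Vert f\Vert$ is finite, fixing $\kappa$ with $C\kappa\le c/2$ then completes the proof.

\smallskip\noindent\emph{Step 4: the first inequality.} By Plancherel's theorem,
\[
Q_0=(2\pi)^{-n}\iint\kappa\,\hat\psi(\kappa\,u\cdot\xi)\,\omega(u)\,|\hat F(\xi,u)|^2\,\dd u\,\dd\xi ,
\]
and the integrand is non-negative. Pick $c_0>0$ such that $\hat\psi\ge\hat\psi(0)/2$ on $[-c_0,c_0]$, and keep only the slab $|u\cdot\xi|\le c_0/\kappa$. Its thickness is $2c_0/(\kappa|\xi|)$.

By (\ref{symbol}), the integral of $|\hat F(\xi,\cdot)|^2$ over the disc $\xi^\perp\cap B(1/8)$ is at least $c|\hat f(\xi)|^2$. As $\hat F(\xi,\cdot)$ is the quadratic form with matrix $\hat f(\xi)$, the same bound, with a smaller $c$, holds on all translates of this disc by sufficiently short vectors. Hence there is a constant $A$ such that, for $|\xi|\ge A/\kappa$, the integral in $u$ is at least $c|\hat f(\xi)|^2/|\xi|$. The frequencies $|\xi|<A/\kappa$ contribute at most $C_\kappa$ to $\Vert f\Vert^2$, since $|\hat f(\xi)|\le C|\xi|^2$.

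\smallskip\noindent\emph{Step 5: the second inequality.} Let $\zeta_1\in C_c^\infty(B(r))$ equal one on $B(r/2)$. In the variables $(x,y)$,
\[
Q-Q_0=\int\psi(\tau/\kappa)\iint f_{ab}(x)\,E_\tau^{abcd}(x,y)\,f_{cd}(y)\,\dd x\,\dd y\,\dd\tau ,
\]
where
\[
E_\tau^{abcd}=|\tau|^{-n}\zeta_1(x)\,\omega(u)\,\big(v^av^b\bar v^c\bar v^d-u^au^bu^cu^d\big).
\]
A variation of $(x,y)$ corresponds to a Jacobi field $J$ with prescribed $J(0)$ and $J(\tau)$. The variations of $v$, $\bar v$ and $u$ are then $J'(0)$, $J'(\tau)$ and the mean value of $J'$ between $0$ and $\tau$. For small $\kappa$, (\ref{jacb}) gives $|\tau||J'(0)|\le C(|J(0)|+|J(\tau)|)$. Using (\ref{jacb}) again, we see that $v-u$ and $\bar v-u$ have bounded derivatives in $(x,y)$. These differences are $O(\tau)$, and the derivatives of $u$ are $O(1/\tau)$. Consequently
\[
|E_\tau|+|\nabla_{x,y}E_\tau|\le C|\tau|^{-n},\qquad E_\tau=0\ \text{ for }|x-y|\ge|\tau| .
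\]
By Schur's test, the operator with kernel $E_\tau$ and its transpose are bounded from $L^2$ to $W^{1,2}$, uniformly in $\tau$. By duality and interpolation the operator is uniformly bounded from $W^{-1/2,2}$ to $W^{1/2,2}$. Integration over $|\tau|<\kappa$ gives the claim.

\smallskip\noindent\emph{Step 6: the third inequality.} For a function $a$ of one variable write $a[t,s]=(a(s)-a(t))/(s-t)$. Choose $\chi\in C_c^\infty(-\kappa,\kappa)$ with $\int\chi=1$. For each $|t|<\kappa$, substitute $(x,v)=(\sigma_z(t),\sigma_z'(t))$ and $\tau=s-t$ in $Q$, so that $u=\sigma_z[t,s]$. For small $\kappa$, the support of the integrand corresponds to a subset of $\Omega$. Averaging in $t$ with weight $\chi$ gives
\begin{equation}\label{Qz}
Q=\int_\Omega\iint F_z(t)F_z(s)\,\chi(t)\,\psi\Big(\frac{s-t}\kappa\Big)\,\omega(\sigma_z[t,s])\,\det\begin{pmatrix}J(t)\\ J[t,s]\end{pmatrix}\dd t\,\dd s\,\dd z .
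\end{equation}
Here $J=\p\sigma_z/\p z$ is an $n\times2n$ matrix. The determinant is positive, being the product of $\det(\p u/\p v)$ and the Jacobian of the flow.

Fix $z$. The second derivative of $J$ need not be uniformly bounded, but a change of frame repairs this. With $P,Z$ as in (\ref{jac}), let $\Lambda'=P\Lambda$, $\Lambda(0)=\mathrm{Id}$, and put $\tilde J=\Lambda^{-1}J$. Then $\Lambda$ and $\Lambda^{-1}$ are uniformly Lipschitz, and $\tilde J'=\Lambda^{-1}Z$. So $\tilde J$ is uniformly bounded in $C^2$, as is $\sigma_z$. By row operations,
\[
\det\begin{pmatrix}J(t)\\ J[t,s]\end{pmatrix}=(s-t)^{-n}\det\begin{pmatrix}J(t)\\ J(s)\end{pmatrix}=\det\Lambda(t)\,\det\Lambda(s)\,\det\begin{pmatrix}\tilde J(t)\\ \tilde J[t,s]\end{pmatrix}.
\]
The function $q(t)=\int_0^tF_z\det\Lambda$ is uniformly bounded, by (\ref{line}) and Lemma \ref{parts}(i). The inner double integral in (\ref{Qz}) equals
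\begin{equation}\label{qq}
\iint q'(t)q'(s)\,w\,\dd t\,\dd s=\iint q(t)q(s)\,\p_t\p_sw\,\dd t\,\dd s ,
\end{equation}
where
\[
w(t,s)=\chi(t)\,\psi\Big(\frac{s-t}\kappa\Big)\,\omega(\sigma_z[t,s])\,\det\begin{pmatrix}\tilde J(t)\\ \tilde J[t,s]\end{pmatrix}
\]
is smooth and compactly supported in $(-2\kappa,2\kappa)^2$.

If $a$ is smooth and bounded in $C^2$, then $a[t,s]=\int_0^1a'(t+\mu(s-t))\dd\mu$ is bounded together with its gradient. Moreover,
\begin{equation}\label{divided}
|\p_t^i\p_s^j\,a[t,s]|\le C|t-s|^{1-i-j}\qquad\text{for }i,j\le2,\quad 2\le i+j\le3 .
\end{equation}
To verify this at $(t_0,s_0)$, subtract from $a$ its first order Taylor polynomial at $t_0$, which changes $a[t,s]$ by a constant. Then apply Leibniz' rule to the quotient, noting that at most two derivatives fall on $a$. Functions of $t$ alone that are bounded in $C^2$ obey the same bounds, and the bounds are preserved by products and smooth compositions. So $w$ obeys them, with a constant $C_\kappa$.

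It follows that $\mathcal K=\p_t\p_sw$ satisfies the two kernel bounds of the $T(1)$ theorem. Its integrals in $t$ and in $s$ vanish. Also
\[
\Big|\iint\mathcal K\,\phi_1(t)\phi_2(s)\,\dd t\,\dd s\Big|\le\Vert\p_tw\Vert_{L^\infty}\Vert\phi_1\Vert_{L^1}\Vert\phi_2'\Vert_{L^1},
\]
which gives the remaining hypothesis. Hence (\ref{qq}) is bounded in absolute value by $C_\kappa\Vert q\Vert^2_{L^2(-2\kappa,2\kappa)}\le C_\kappa$. Integration over $\Omega$ gives the last inequality in (\ref{three}). \qed

\subsection{Gaussian metrics above the threshold (Theorem \ref{D}(i))}

Put $\lambda_k=2^k$, $\mu_k=\sqrt k\,b_k$ and $u^{(k)}=u_1+\dots+u_k$, with $u^{(0)}=0$. We work on $\R^n$ with periodic data. The spray of $G(x,u(x))$ has the form
\begin{equation}\label{form}
H(x,v)=A(x,v,u(x))+B(x,v,u(x))\,Du(x),
\end{equation}
where $A$ and $B$ are locally Lipschitz and quadratic in $v$. Let $H^{(k)}$ be the Lipschitz spray obtained by replacing $u$ with $u^{(k)}$.

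\smallskip\noindent\emph{Step 1: probabilistic estimates.} We use the following fact twice. The maximum modulus of $O(\lambda_k^C)$ centered Gaussian variables of variance at most one exceeds $C'\sqrt k$ with probability $O(2^{-k})$, provided $C'$ is large.

Each component of $D^lu_k(x)$ has variance at most $Cb_k^2\lambda_k^{2l-3}$. By Bernstein's inequality, its supremum is at most twice its maximum modulus on a grid of $O(\lambda_k^n)$ points. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{sup}
\Vert D^lu_k\Vert_{L^\infty}\le C\mu_k\lambda_k^{l-3/2},\qquad 0\le l\le4,\quad k\ge1,
\end{equation}
with a finite random constant $C$. This does not use the summability of $\mu_k$, and it gives the regularity of $u$ stated in the introduction. In particular $u^{(k)}\to u$ in $C^1$, and all the $H^{(k)}$ satisfy (\ref{vert}) with the same $\beta$.

Let $\mathcal N_k$ be a deterministic periodic $\lambda_k^{-1}$-net of $\R^n\times S^{n-1}$, with $O(\lambda_k^{2n})$ points per period. A \emph{$k$-th reference curve} is a geodesic $\sigma$ of $H^{(k-1)}$ with initial condition in $\mathcal N_k$, restricted to the largest interval $0\in I\subset[-1,1]$ on which $|\sigma'-\sigma'(0)|\le1/2$. These curves are independent of $u_k$, and they satisfy $\frac12|t-s|\le|\sigma(t)-\sigma(s)|\le3$. For $t_1\in I$, Poisson's summation formula gives
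\[
\sum_me^{-|m|^2/\lambda_k^2}\Big|\int_0^{t_1}e^{im\cdot\sigma}\dd t\Big|^2=\pi^{n/2}\lambda_k^n\sum_{j\in\mathbb Z^n}\int_0^{t_1}\!\!\int_0^{t_1}e^{-\lambda_k^2|\sigma(t)-\sigma(s)+2\pi j|^2/4}\,\dd t\,\dd s\le C\lambda_k^{n-1}.
\]
So, conditionally on $u^{(k-1)}$, each component of $\int_0^{t_1}D^lu_k(\sigma+h)\dd t$ is a centered Gaussian variable of variance at most $Cb_k^2\lambda_k^{2l-4}$, with $C$ deterministic.

Take the maximum over all $k$-th reference curves, modulo periods, and over $t_1$ and $h\in\mathbb T^n$ in grids of mesh $\lambda_k^{-2}$. Apply Borel--Cantelli, and use (\ref{sup}) between grid points. Almost surely, for all $k\ge1$, all $k$-th reference curves $\sigma$ and all $h$,
\begin{equation}\label{ref}
\av{D^lu_k(\sigma+h)}\le C\mu_k\lambda_k^{l-2},\qquad l=1,2,3 .
\end{equation}
From now on we fix a realization for which (\ref{sup}) and (\ref{ref}) hold.

\smallskip\noindent\emph{Step 2: tracked geodesics.} Say that a $C^1$ curve $\gamma$ on $I\ni0$ is \emph{$j$-tracked} if some $j$-th reference curve $\sigma$, defined at least on $I$, satisfies $\int_I|\gamma'-\sigma'|\le\lambda_j^{-1}$. For such a curve, (\ref{ref}) and Lemma \ref{parts}(ii) give, for all $h$,
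\begin{equation}\label{tracked}
\av{Du_j(\gamma+h)}\le C\mu_j\lambda_j^{-1},\qquad\av{D^2u_j(\gamma+h)}\le C\mu_j .
\end{equation}
We claim that there is $K$ with the following property.
\begin{quote}
$(*)$ Let $\gamma$ be a geodesic of $H^{(k)}$ on $I\subset[-1,1]$, with $|\gamma'|\le2$, which is $j$-tracked for $1\le j\le k$. Then $\gamma$ is a $(K,K\lambda_i^{-1})$-curve of $H^{(i)}$ for every $0\le i\le k$.
\end{quote}
Indeed, the function $c(t)=B(\gamma,\gamma',u^{(k)}(\gamma))$ is uniformly bounded and uniformly Lipschitz. By (\ref{form}) and (\ref{sup}),
\[
\gamma''-H^{(i)}(\gamma+h,\gamma')=c(t)\Big[\sum_{i<j\le k}Du_j(\gamma)+\sum_{j\le i}\big(Du_j(\gamma)-Du_j(\gamma+h)\big)\Big]+O(|h|+\lambda_i^{-1}).
\]
By (\ref{tracked}) and $\sum\mu_j<\infty$, the seminorm $\av{\cdot}$ of the square bracket is at most $C(\lambda_i^{-1}+|h|)$. Lemma \ref{parts}(i) now gives $(*)$.

\smallskip\noindent\emph{Step 3: induction on the scale.} Let $T_0$ and $L$ be the constants of Lemma \ref{compare} for this $K$. Put $C_1=1+L(2+2K)$, and choose $T>0$ with $2T\le T_0$ and $4TC_1\le1$. On $[-T,T]$, every geodesic of every $H^{(k)}$ with unit initial speed satisfies $|\gamma'-\gamma'(0)|\le1/2$. In particular all reference curves are defined there.

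We show by induction on $k$ that every geodesic $\gamma$ of $H^{(k)}$ on $[-T,T]$ with $|\gamma'(0)|=1$ is $j$-tracked for $1\le j\le k$. For $k=0$ there is nothing to prove. Let $k\ge1$, and for each $j\le k$ choose a $j$-th reference curve $\sigma_j$ whose initial condition is within $\lambda_j^{-1}$ of that of $\gamma$. By the induction hypothesis and $(*)$, $\sigma_j$ is a $(K,2K\lambda_j^{-1})$-curve of $H^{(j-1)}$ on $[-T,T]$.

Let $\tau\in(0,T]$ be maximal such that $\int_{-\tau}^\tau|\gamma'-\sigma_j'|\le\lambda_j^{-1}$ for all $j\le k$. By $(*)$, on $[-\tau,\tau]$ the curve $\gamma$ is also a $(K,2K\lambda_j^{-1})$-curve of $H^{(j-1)}$. Lemma \ref{compare} gives $|\gamma'-\sigma_j'|\le C_1\lambda_j^{-1}$ on this interval. So each of the finitely many integrals above is at most $\frac12\lambda_j^{-1}$. By maximality $\tau=T$, and the induction is complete.

Finally fix $(x,v)$ with $|v|=1$. By $(*)$, the geodesic of $H^{(k)}$ with this initial condition is a $(K,K\lambda_k^{-1})$-curve of $H^{(k)}$ on $[-T,T]$. A subsequence converges in $C^1$, and by Lemma \ref{closed} the limit is a $K$-curve of $H$. \qed

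\subsection{Roughness of the curvature (Theorem \ref{D}(ii))}

Let $\theta\ne0$ be a real radial Schwartz function with $\hat\theta$ supported in $\{1/2<|\xi|<1\}$. Let $\Delta_k$ denote convolution with $\theta_{1/\lambda_k}$, and put $U_k=\Delta_ku=\Delta_ku_k$.

Consider a test function $\zeta\ne0$ and a homogeneous second order matrix operator $S(D)\ne0$ with constant coefficients. Put $Y_k=\Vert\zeta S(D)U_k\Vert_{L^2}^2$. Then
\[
\mathbb E\,Y_k=\Vert\zeta\Vert_{L^2}^2\sum_ma_m^2\,\hat\theta(m/\lambda_k)^2\,|S(m)|^2 .
\]
For large $k$ this is comparable to $\Vert\zeta\Vert_{L^2}^2|S|^2\lambda_kb_k^2$, with constants independent of $\zeta$ and $S$. Here $|S|$ is the norm of the coefficients. The covariance operator of the Gaussian vector $\zeta S(D)U_k\in L^2$ has norm $O(\lambda_k^{1-n}b_k^2)$, and the variance of $Y_k$ is at most twice this norm times $\mathbb E\,Y_k$. Thus $\mathrm{Var}\,Y_k=O(\lambda_k^{-n})(\mathbb E\,Y_k)^2$.

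By Chebyshev's inequality and Borel--Cantelli, $Y_k/\mathbb E\,Y_k\to1$ almost surely. We may assume this simultaneously for all $S$ with rational coefficients, including the full Hessian $D^2$, and for all $\zeta$ in a countable family having a member supported in each nonempty open set.

Let $S_x(D)$ be the operator $U\mapsto\mathcal R(\p_zG(x,u(x))U)$, with its coefficients frozen at $x$. It depends continuously on $x$. It is non-zero, by the formula for the symbol of $\mathcal R$, because a non-zero symmetric form has non-zero restriction to some hyperplane.

With $c=\zeta\,\p_zG(\cdot,u)$, which is Lipschitz, we have $\zeta\,\p_i\p_jg=\p_i(c\,\p_ju)$ up to a bounded compactly supported function. Moreover,
\[
|\Delta_k\p_i(c\,\p_ju)-c\,\p_i\p_jU_k|(x)\le\Vert Du\Vert_{L^\infty}\int|\nabla\theta_{1/\lambda_k}(y)|\,|c(x-y)-c(x)|\,\dd y ,
\]
and the right-hand side is bounded in $L^2$ uniformly in $k$. Hence $\Delta_k(\zeta R)-\zeta S_x(D)U_k$ is bounded in $L^2$.

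Given a nonempty open set and $\delta>0$, choose $\zeta$ in our family supported in that set, and a rational $S\ne0$, such that $|S_x-S|\le\delta|S|$ on the support of $\zeta$. For $\delta$ small enough there is $c_1>0$ such that, for all large $k$,
\[
\Vert\Delta_k(\zeta R)\Vert_{L^2}\ge\Vert\zeta S(D)U_k\Vert_{L^2}-C\delta|S|\,\Vert\zeta D^2U_k\Vert_{L^2}-O(1)\ge c_1\lambda_k^{1/2}b_k-O(1).
\]
Since $\sum\lambda_k^{2s}<\infty$ and $\sum\lambda_k^{2s+1}b_k^2=\infty$, we obtain $\sum_k\lambda_k^{2s}\Vert\Delta_k(\zeta R)\Vert_{L^2}^2=\infty$. Therefore $\zeta R\notin W^{s,2}$. \qed

\end{document}
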